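# Riemannian symmetric superspaces from loop equations and a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Zirnbauer expresses the large-$N$ limit of averaged ratios of spectral determinants, in the Gaussian ensemble of class $C$, as an integral over the Riemannian symmetric superspace ${\rm Osp}(2n|2n)/{\rm Gl}(n|n)$. A short proof is given. One integration by parts on each side shows that both satisfy the same differential equation, and a maximum principle shows that its admissible solution is unique up to a factor. No Hubbard–Stratonovich transformation, choice of contour or saddle-point expansion in $N$ is needed. The method is also carried through for the other nine symmetry classes.

## I. Introduction

The supersymmetry method, which grew out of the work of Schäfer and Wegner [2] and of Efetov [3], reduces spectral correlations of large random matrices to integrals over spaces of fixed dimension [4]. Zirnbauer [1] identified these spaces for all ten symmetry classes. His main result, Theorem 3.4 of [1], concerns class $C$ and is derived in detail. Its nine analogs are obtained there in outline.

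That derivation has several stages. The determinants are written as a Gaussian superintegral, and the quartic term produced by averaging is decoupled by an auxiliary supermatrix. A special integration domain is constructed to justify this step. Finally, steepest descent is applied along a noncompact supermanifold of saddle points.

Later work clarified the choice of domain [5] or replaced the decoupling by the superbosonization formula [6,7]. The latter is a substantial theorem in itself, and it leaves the saddle-point analysis to be done. The color-flavor transformation [8] removes the massive modes, but it is designed for circular ensembles. For class $C$ one might instead evaluate both sides explicitly, which calls for a supersymmetric Harish-Chandra formula of the kind discussed in [8].

Here neither side is evaluated, and neither is transformed into the other. Points of the superspace are supermatrices with $Q^2=1$. One diagonal entry of this constraint gives a second-order equation for the superintegral. Up to a term of order $1/N$, this is the loop equation of the ensemble. Since the equation forbids a positive maximum, the two sides agree.

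Several ingredients have a history.

- Differential equations for averaged characteristic polynomials are due to Kaneko [9] and, for ratios, to Desrosiers and Liu [10].
- Bourgade and Huang [11] showed that their scaling limits characterize local statistics, by classifying all solutions.
- The closest work is that of Riabov [12]. He proves uniqueness by cancelling a numerator against a denominator, analyzing the undetermined Taylor coefficients, and applying parabolic maximum principles to them. He also mentions a hard-edge version, joint with Bourgade, which we have not seen. Induction combined with a maximum principle is therefore not new. Collapsing points in related equations appears already in [13].
- Ward identities for the $\sigma$ model are standard [14], and bounds derived from loop equations follow [15].

We add the identification of the superintegral by this route, and a region and barrier that settle uniqueness in one step. No theorem of [9–15] is assumed. From [1] we take only definitions. Its finite-$N$ representation (Theorem 3.3 there) is bypassed and is not reproved.

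Section II treats the superintegral. Section III treats the ensemble and completes the proof of the main result, Theorem 3.4. Section IV, which is not needed for that theorem, proves the nine analogs. Section V is a summary.

## II. The integral over the superspace

### A. The superspace and its Berezin integral

Let $W=W_{\rm B}\oplus W_{\rm F}$ with $W_{\rm B}=W_{\rm F}=\mathbb C^2\otimes\mathbb C^n$. The Lie algebra $\mathcal G$ of $G_\Lambda={\rm Osp}(2n|2n)$ consists of the even supermatrices with
$$X=-\gamma X^{\rm T}\gamma^{-1},\qquad \gamma_{\rm B}=\sigma_x\otimes1_n,\quad \gamma_{\rm F}=i\sigma_y\otimes1_n .$$
Let $\Sigma$ act as $\sigma_z\otimes1_n$ on both summands. Its stabilizer is $H_\Lambda\simeq{\rm Gl}(n|n)$. We identify $G_\Lambda/H_\Lambda$ with the orbit of supermatrices $Q=g\Sigma g^{-1}$, on which $Q^2=1$.

The domain of integration is
$$M_{\rm B}\times M_{\rm F}={\rm SO}^*(2n)/{\rm U}(n)\times{\rm Sp}(n)/{\rm U}(n).$$
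It is the orbit of the real group $G_0$ of elements ${\rm diag}(g_{\rm B},g_{\rm F})$ with $g_{\rm B}^\dagger\Sigma g_{\rm B}=\Sigma$ and $g_{\rm F}$ unitary.

Let $Dg_H$ be the invariant Berezin measure [1,16]. We use only its defining property,
$$\int Dg_H\;\delta_Xf=0,\qquad \delta_XQ=[X,Q],\quad X\in\mathcal G. \tag{1}$$
For coordinates, let $\zeta$ be the general element of $\mathcal G$ that has only BF and FB blocks and anticommutes with $\Sigma$. Then
$$\int Dg_H\,f=\int_{G_0}dg\;\partial_\zeta\Big[J(\zeta)\,f\big(ge^\zeta\Sigma e^{-\zeta}g^{-1}\big)\Big]. \tag{2}$$
Here $dg$ is Haar measure and $\partial_\zeta$ takes the top coefficient. The density $J$ is a polynomial with $J(0)\ne0$, and it is independent of $g$ by invariance.

For compactly supported $f$, these formulas involve no boundary terms. Our integrands are polynomials in $Q$ times a decaying exponential. Their integral is the limit obtained by removing a smooth cutoff in ${\rm Tr}\,\Sigma Q_{\rm BB}$. Estimate (5) below and dominated convergence show that (1) and (2) persist in this limit.

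### B. A differential equation

Consider variables $z=(x_1,\dots,x_n;y_1,\dots,y_q)$. Each variable $z_s$ carries a charge $e_s$, equal to $+1$ for $y_j$ and to $-m_i$ for $x_i$. The $m_i$ are positive integers with sum $q$. For $\kappa>0$ and $\nu\ge0$ put
$$L=\partial_{y_1}^2+\frac{\nu}{y_1}\partial_{y_1}+2\kappa{\sum_s}'\ \frac{e_s\,y_1\partial_{y_1}-z_s\partial_{z_s}}{y_1^2-z_s^2}, \tag{3}$$
where the prime omits the variable $y_1$. Class $C$ is the case
$$\kappa=1,\qquad\nu=2,\qquad m_i=1,\qquad q=n .$$
The general parameters cost nothing and will serve in Sec. IV. Let $z^0$ be the point with all coordinates equal to $1$.

*Definition 2.1:* A function $f$, holomorphic for ${\rm Re}\,x_i>0$ and $y\in\mathbb C^q$, is *admissible* if

1. it is invariant under permutations and sign changes of the $y_j$;
2. $Lf=f$;
3. there are $C,p>0$ such that, for all $\rho\ge1$, one has $|f|\le C\rho^p$ at real points with $\rho\le x_i\le\rho+1$ and $|y_j|\le\rho+1$.

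### C. The Ward identity

Let $w\in\mathcal G$ have the diagonal blocks $\sigma_z\otimes{\rm diag}(x_i)$ and $\sigma_z\otimes{\rm diag}(y_j)$, and define
$$\langle f\rangle=\int Dg_H\,f(Q)\,e^{-\frac12{\rm STr}\,wQ},\qquad F(z)=\langle1\rangle. \tag{4}$$

*Lemma 2.2:* $F$ is holomorphic, satisfies conditions 1 and 3, and is not identically zero.

*Proof:* At $\zeta=0$ the block $Q_{\rm FF}$ is unitary, and $Q_{\rm BB}=P\Sigma$ with $P=g_{\rm B}g_{\rm B}^\dagger>0$. Decompose $P$ into blocks according to $\Sigma=\pm1$. From $P\Sigma P=\Sigma$ we get $P_{\pm\pm}^2\ge1$, so every diagonal entry of $P$ is at least $1$. For ${\rm Re}\,x_i\ge\eta>0$ it follows that, at $\zeta=0$,
$${\rm Re}\big(-\tfrac12{\rm STr}\,wQ\big)\le\sum_j|y_j|-\sum_i{\rm Re}\,x_i-\tfrac\eta2{\rm Tr}(P-1). \tag{5}$$
The derivatives $\partial_\zeta$ bring down a polynomial in $w$ and in the entries of $g^{\pm1}$. These entries are bounded by $({\rm Tr}P)^{1/2}$, and the Haar volume of $\{{\rm Tr}P\le T\}$ grows polynomially in $T$. Hence $F$ is holomorphic and
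$$|F|\le C_\eta(1+|z|)^p\exp\Big(\sum_j|y_j|-\sum_i{\rm Re}\,x_i\Big),$$
which gives condition 3. Condition 1 holds because the Weyl group of ${\rm Sp}(n)$ is realized in $G_0$.

For the last claim take $w=t\Sigma$. Expand $I=\frac12{\rm STr}\,\Sigma Q=I_0+I_2+\cdots$ by degree in $\zeta$. The term $I_0=\frac12({\rm Tr}P-{\rm Tr}\,\Sigma Q_{\rm FF})$ is nonnegative and vanishes only on the compact stabilizer $K$ of $\Sigma$ in $G_0$. On $K$ we have $I=\frac12{\rm STr}\,e^{-2\zeta}$, so $I_2={\rm STr}\,\zeta^2$ is nondegenerate.

If $\zeta$ has $2l$ components, then $\partial_\zeta[Je^{-tI}]$ is $e^{-tI_0}$ times a polynomial in $t$ of degree at most $l$. Its coefficient of $t^l$ is a fixed nonzero multiple of the Pfaffian of $I_2$. As $t\to\infty$, the weight $e^{-tI_0}dg$ concentrates on $K$. Thus $F\big/\big(t^l\!\int e^{-tI_0}dg\big)$ has a nonzero limit. ∎

*Lemma 2.3:* $LF=F$. Hence $F$ is admissible.

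*Proof:* Label the basis of $W$ by $\pm s$, so that $w_{\pm s}=\pm z_s$, and put $e_{-s}=e_s$. Since $Q_{-s,-s}=-Q_{ss}$, the exponent in (4) is $\sum_se_sz_sQ_{ss}$. Therefore $\partial_{z_s}F=e_s\langle Q_{ss}\rangle$.

Let $a$ be the label of $y_1$, and let $b\neq a$. Take a parameter $\theta$, even if $b$ is fermionic and odd if $b$ is bosonic, so that $Q_{ab}\theta=e_b\theta Q_{ab}$. With $E_{ab}$ the matrix unit, set
$$X=\theta E_{ab}-\gamma(\theta E_{ab})^{\rm T}\gamma^{-1}\in\mathcal G .$$
The second term is a multiple of $E_{-b,-a}$. For $b=-a$ it equals the first, because $\gamma_{\rm F}$ is skew. So row $a$ and column $b$ of $X$ contain the single entry $X_{ab}=c_b\theta$, with $c_{-a}=2$ and $c_b=1$ otherwise.

Moreover $[w,X]=(w_a-w_b)X$, and ${\rm STr}\,XQ=2\,{\rm STr}\,\theta E_{ab}Q=-2\theta Q_{ba}$. Hence
$$\delta_XQ_{ab}=c_b\theta\,(Q_{bb}-Q_{aa}),\qquad \delta_X\big(-\tfrac12{\rm STr}\,wQ\big)=(w_a-w_b)\,\theta Q_{ba}.$$
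Applying (1) to $Q_{ab}\,e^{-\frac12{\rm STr}\,wQ}$ gives
$$(w_a-w_b)\langle Q_{ab}Q_{ba}\rangle=c_be_b\langle Q_{aa}-Q_{bb}\rangle. \tag{6}$$
Now take the $aa$ entry of $Q^2=1$:
$$F=\langle Q_{aa}^2\rangle+\sum_{b\ne a}\langle Q_{ab}Q_{ba}\rangle .$$
The first term is $\partial_{y_1}^2F$. By (6), the label $b=-a$ contributes $2y_1^{-1}\partial_{y_1}F$. Each remaining pair $b=\pm s$ contributes
$$\frac{e_s\partial_{y_1}-\partial_{z_s}}{y_1-z_s}F+\frac{e_s\partial_{y_1}+\partial_{z_s}}{y_1+z_s}F .$$
The total is $LF$. ∎

## III. The maximum principle applied to the Gaussian ensemble of class C

### A. A simple example

For $n=1$ the function $e^{-x}(\cosh y+xy^{-1}\sinh y)$ is admissible and equals $1$ on the lines $y=\pm x$. The difference $f$ of two such functions vanishes on the sides of the wedge $|y|\le x$. At a positive interior maximum we would have $Lf\le0<f$, which is impossible. Apart from the behavior at the ends of the wedge, this is the entire uniqueness proof. For larger $n$, induction will supply the boundary values.

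### B. Definition of the ensemble

The Hamiltonian $H$ is drawn from $i\,{\rm sp}(N)$ with weight $\exp(-N{\rm Tr}H^2/2v^2)$. Writing $\mathbb E$ for the average, the generating function of [1] is
$$Z_{n,N}(\omega)=\mathbb E\prod_{j=1}^n\frac{{\rm Det}(H-\beta_j)}{{\rm Det}(H-\alpha_j)},\qquad{\rm Im}\,\alpha_j<0 .$$
Here $\omega$ is built from $(\alpha;\beta)$ as $w$ is from $(x;y)$.

Put $\omega=\pi v\hat\omega/N$ and $w=2\pi i\hat\omega$, so that ${\rm Re}\,x_j>0$. Write the eigenvalues of $H$ as $\pm v\lambda_k/2N$, and let $u_k=\lambda_k^2$. The generating function becomes
$$Z_N(z)=\mathbb E\,\Psi,\qquad\Psi=\prod_{k=1}^N\prod_s(u_k+z_s^2)^{e_s}.$$
By Weyl's integration formula, the $u_k>0$ have the density
$$\mu_N\propto\prod_{k<l}|u_k-u_l|^{2/\kappa}\prod_ku_k^{(\nu+1)/(2\kappa)-1}\,e^{-u_k/(4\kappa N)} \tag{7}$$
with $\kappa=1$ and $\nu=2$. The next three lemmas hold for all the parameters allowed in (3).

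### C. The loop equation

*Lemma 3.1:* $\big(L+\frac1{2N}y_1\partial_{y_1}\big)Z_N=Z_N$.

*Proof:* By analyticity we may take all variables positive. Put $t=y_1^2$, $R_k=(u_k+t)^{-1}$ and $S=\sum_kR_k$. The integral of $\sum_k\partial_{u_k}(u_kR_k\Psi\mu_N)$ vanishes. In evaluating the derivative, note that $R_k$ cancels the factor $u_k+t$ of $\Psi$, and that
$$u_kR_k=1-tR_k,\qquad \frac{u_kR_k-u_lR_l}{u_k-u_l}=tR_kR_l .$$
After multiplication by $4\kappa$ the result is
$$\mathbb E\Big[\Psi\Big(4t\sum_{k\ne l}R_kR_l+2(\nu+1)S+4\kappa{\sum_s}'e_s\sum_k\frac{u_kR_k}{u_k+z_s^2}+\frac{tS}N-1\Big)\Big]=0. \tag{8}$$
Now $\partial_t\Psi=S\Psi$ and $\partial_t^2\Psi=\sum_{k\ne l}R_kR_l\Psi$. The first two terms therefore give $\partial_{y_1}^2+\nu y_1^{-1}\partial_{y_1}$. The third gives the sum in (3), since
$$\frac{u}{(u+t)(u+z_s^2)}=\frac1{t-z_s^2}\Big(\frac t{u+t}-\frac{z_s^2}{u+z_s^2}\Big).$$
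The fourth gives $y_1\partial_{y_1}/2N$. ∎

*Lemma 3.2:* The $Z_N$ are locally bounded and satisfy condition 3, both uniformly in $N$.

*Proof:* For positive variables $\Psi$ is positive. Let $\mathbb E_\Psi$ be the normalized average with this extra weight. In (8) we have $t\sum_{k\neq l}R_kR_l\ge tS^2-S$, and the third term is at least $-4\kappa qS$. So
$$4t\,\mathbb E_\Psi S^2\le1+2c\,\mathbb E_\Psi S,\qquad c=2+2\kappa q .$$
The logarithmic derivative $h=\partial_{y_1}\ln Z_N=2y_1\mathbb E_\Psi S$ thus obeys $h^2\le1+ch/y_1$. Hence $h\le1+c/y_1$, and the same holds for every $y_j$.

Let $Z_N[a,b]$ be the value at $x_i=a$, $y_j=b$. Since $Z_N[a,a]=1$,
$$Z_N[a,b]\le e^{q(1+c)(b-a)}\qquad(1\le a\le b).$$
On the set in condition 3 we have $0\le Z_N\le Z_N[\rho,\rho+1]$, which is bounded. On a compact set of complex variables there is $b\geq1$ such that, for all $u\ge0$,
$$\Big|\frac{u+y_j^2}{u+x_i^2}\Big|\le1+\frac{|y_j^2-x_i^2|}{|u+x_i^2|}\le\frac{u+b^2}{u+1}.$$
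So $|Z_N|\le Z_N[1,b]$ there. ∎

### D. Uniqueness

*Lemma 3.3:* An admissible function $f$ with $f(z^0)=0$ vanishes identically.

*Proof:* We use induction on $q$.

*Boundary values.* Let $f'$ be the restriction of $f$ to $y_q=x_1$. Suppose first that $m_1=1$. By symmetry, $f$ satisfies the equation with $y_q$ in the role of $y_1$. Multiply that equation by $y_q^2-x_1^2$ and set $y_q=x_1$. This gives $(\partial_{x_1}+\partial_{y_q})f=0$ there, so $f'$ does not depend on $x_1$. For $q=1$ we conclude that $f'=0$.

For $q>1$ and any $m_1$, the terms of $L$ belonging to $x_1$ and $y_q$ combine into the term of one variable of charge $1-m_1$. This term drops out if $m_1=1$. So $f'$ is admissible with $q-1$ in place of $q$, and it vanishes by induction. By symmetry, $f=0$ on $y_1=x_1$.

*The region.* For a constant $\rho_0\ge1$ fixed below, consider the real set
$$\Omega:\qquad0\le y_1\le x_1,\qquad\rho_0\le x_1\le x_i\le y_j\le x_1+1\quad(i\ge1,\ j\ge2).$$
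It has nonempty interior, and $|f|\le Cx_1^p$ on it. Where $0<y_1<x_1$, write $L=\partial_{y_1}^2+B$ with
$$B=U\partial_{y_1}+{\sum_s}'V(z_s)\partial_{z_s},\qquad V(z)=\frac{2\kappa z}{z^2-y_1^2},\qquad U=\frac\nu{y_1}-2\kappa y_1{\sum_s}'\frac{e_s}{z_s^2-y_1^2}.$$
For $z>y_1$ the function $V$ is positive and decreasing. The flow $\dot z_s=V(z_s)$ at fixed $y_1$ therefore increases $x_1$, preserves order and shrinks differences. In particular it stays in $\Omega$.

In $U$, each of the $q-1$ positive charges is outweighed by a unit of negative charge lying closer to $y_1$. One unit at $x_1$ is left over, so
$$U\ge\frac{2\kappa y_1}{x_1^2-y_1^2}.$$

*The barrier.* Put $r=x_1-y_1$, fix $M>p$, and let
$$\phi=x_1^M(1+\sqrt r).$$
We have $Bx_1\le2\kappa/r$ and $Br\le2\kappa/(x_1+y_1)\le2\kappa/x_1$. Using $r\le x_1$ and $x_1\ge1$, we obtain
$$x_1^{-M}L\phi\le-\frac1{4r^{3/2}}+\frac{C'}{r\sqrt{x_1}},\qquad C'=\kappa(4M+1).$$
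For any $c>0$,
$$-\frac1{4r^{3/2}}+\frac cr\le16c^3, \tag{9}$$
as one sees by treating $4c\sqrt r\le1$ and $4c\sqrt r>1$ separately. Hence $L\phi\le\phi$ once $\rho_0$ is large enough.

*The maximum.* Let $h$ be one of $\pm{\rm Re}f$, $\pm{\rm Im}f$, and let $\varepsilon>0$. Suppose that $\chi=h-\varepsilon\phi$ is positive somewhere on $\Omega$. Since $\chi\to-\infty$ as $x_1\to\infty$, it attains a positive maximum.

The maximum is not on $y_1=x_1$, where $h=0$. Nor is it on $y_1=0$, where evenness of $h$ gives $\partial_{y_1}\chi>0$. So at the maximum $\partial_{y_1}\chi=0$ and $\partial_{y_1}^2\chi\le0$. The derivative of $\chi$ along the flow of $V$ is also nonpositive, since the flow stays in $\Omega$. Thus $L\chi\le0$. But
$$L\chi=h-\varepsilon L\phi\ge\chi>0,$$
a contradiction.

Therefore $h\le\varepsilon\phi$ for every $\varepsilon>0$. So $f=0$ on $\Omega$, and by analyticity everywhere. ∎

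### E. The large-$N$ limit

By Lemma 3.2 and Montel's theorem, every subsequence of $Z_N$ has a further subsequence converging locally uniformly, with all derivatives. By Lemmas 3.1 and 3.2 its limit $Z$ is admissible, and $Z(z^0)=1$.

The function $F-F(z^0)Z$ is admissible by Lemma 2.3 and vanishes at $z^0$. Lemma 3.3 gives $F=F(z^0)Z$. Since $F$ is not identically zero, $F(z^0)\ne0$. Every subsequential limit thus equals $F/F(z^0)$. Recalling that $w=2\pi i\hat\omega$, we have established Zirnbauer's theorem.

**Theorem 3.4:** For every $n$, the invariant Berezin measure of ${\rm Osp}(2n|2n)/{\rm Gl}(n|n)$ can be normalized so that
$$\lim_{N\to\infty}Z_{n,N}(\pi v\hat\omega/N)=\int_{M_{\rm B}\times M_{\rm F}}Dg_H\,\exp\big(-i\pi\,{\rm STr}\,\hat\omega\,{\rm Ad}(g)\Sigma\big)$$
for all ${\rm Im}\,\hat\alpha_j<0$ and $\hat\beta_j\in\mathbb C$. The convergence is locally uniform.

## IV. Other symmetry classes

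### A. The superintegrals

Table 1 lists the data of Sec. IV of [1]. We write $\epsilon=i\sigma_y$, give matrices as (bosonic block; fermionic block), and omit factors $1_n$. As in [1], the chiral ensembles have square blocks.

| class | matrices | $d$ | $m$ | $\kappa$ | $\nu$ | superspace |
|---|---|---|---|---|---|---|
| $C$ | $\gamma=(\sigma_x;\epsilon)$ | 2 | 1 | 1 | 2 | $D{\rm III}\vert C{\rm I}$ |
| $D$ | $\gamma=(\epsilon;\sigma_x)$ | 2 | 1 | 1 | 0 | $C{\rm I}\vert D{\rm III}$ |
| $C$I | $\gamma=(\sigma_x{\otimes}\sigma_z;\epsilon{\otimes}1)$, $\tau=(1{\otimes}\sigma_x;\sigma_z{\otimes}\epsilon)$ | 4 | 1 | 2 | 3 | $D\vert C$ |
| $D$III | $\gamma=(\epsilon{\otimes}1;\sigma_x{\otimes}\sigma_z)$, $\tau=(\sigma_z{\otimes}\epsilon;1{\otimes}\sigma_x)$ | 2 | 2 | 1/2 | 0 | $C\vert D$ |
| $A$III | $\varpi=(\epsilon;\epsilon)$ | 2 | 1 | 1 | 1 | $A\vert A$ |
| $BD$I | $\varpi=(\epsilon{\otimes}1;\epsilon{\otimes}1)$, $\tau=(1{\otimes}\sigma_x;1{\otimes}\epsilon)$ | 4 | 1 | 2 | 1 | $A{\rm I}\vert A{\rm II}$ |
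| $C$II | $\varpi=(\epsilon{\otimes}1;\epsilon{\otimes}1)$, $\tau=(1{\otimes}\epsilon;1{\otimes}\sigma_x)$ | 2 | 2 | 1/2 | 1 | $A{\rm II}\vert A{\rm I}$ |
| $A$ | none | 1 | 1 | 1 | – | $A{\rm III}\vert A{\rm III}$ |
| $A$I | $\tau=(\sigma_x;\epsilon)$ | 2 | 1 | 2 | – | $BD{\rm I}\vert C{\rm II}$ |
| $A$II | $\tau=(\epsilon;\sigma_x)$ | 1 | 2 | 1/2 | – | $C{\rm II}\vert BD{\rm I}$ |

*Table 1: the ten superspaces and the parameters of their equations.*

Let $\mathcal Q$ be defined by those of the conditions
$$Q=-\gamma Q^{\rm T}\gamma^{-1},\qquad Q=\tau Q^{\rm T}\tau^{-1},\qquad Q=-\varpi Q\varpi^{-1}$$
for which a matrix is listed. The corresponding maps $X\mapsto-\gamma X^{\rm T}\gamma^{-1}$, $-\tau X^{\rm T}\tau^{-1}$, $\varpi X\varpi^{-1}$ generate an abelian group $\Gamma$ of order $md$. Its fixed algebra is $\mathcal G$.

In the first seven classes $\Sigma$ is $\sigma_z$ in the first tensor factor. In the last three it is diagonal on $\mathbb C^n$, with entries ${\rm sgn}\,{\rm Re}\,x_i$. The superspace is the orbit of $\Sigma$, and $G_0$ is the connected group given by the same reality conditions as before.

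When $m=2$ the spectrum is Kramers degenerate, and $\tau_{\rm F}$ contains a factor $\sigma_x$. A unitary change of basis in that factor makes $\tau_{\rm F}=1$ and keeps the other matrices monomial. The general diagonal element $w$ of $\mathcal Q$ then has $n$ variables $x_i$ of charge $-m$ and $q=mn$ variables $y_j$. Each $z_s$ occupies $|e_s|d$ basis labels. For $m=2$, the generating function of [1] is recovered by setting the $y_j$ equal in pairs.

Define $F$ by (4) with $\frac12$ replaced by $\frac1d$. The exponent is again $\sum_se_sz_sQ_{ss}$. The proof of Lemma 2.2 applies as it stands, with $m|{\rm Re}\,x_i|$ in place of ${\rm Re}\,x_i$ in the bounds. Two provisos concern the symmetry in $y$.

- In the last three classes only permutations are realized in $G_0$, and only these will be required.
- In classes $D$ and $D$III only even numbers of sign changes are realized. Here [1] has a sum over two orbits, and $F$ accordingly stands for $F(x;y_1,y_2,\dots)+F(x;-y_1,y_2,\dots)$. The second term has $I_0>0$ everywhere, so it does not affect the proof that $F\not\equiv0$.

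For the Ward identity take $X=\sum_{\sigma\in\Gamma}\sigma(\theta E_{ab})$. Each $\sigma$ induces an involution $a\mapsto a'$ of the labels. It sends $E_{ab}$ to a multiple of $E_{b'a'}$ if it involves a transposition, and to a multiple of $E_{a'b'}$ otherwise. In the latter case the involution has no fixed point unless $\sigma=1$.

So row $a$ and column $b$ of $X$ again contain only the entry $c_b\theta$. We have $c_b=1$ unless a transposing element exchanges $a$ and $b$. In that case $c_b=2$ if its matrix is skew on $W_{\rm F}$, and $c_b=0$ if it is symmetric. All $md$ terms of $X$ contribute equally to ${\rm STr}[w,X]Q$, so (6) becomes
$$m\,(w_a-w_b)\langle Q_{ab}Q_{ba}\rangle=c_b\,{\rm sgn}(e_b)\,\langle Q_{aa}-Q_{bb}\rangle. \tag{10}$$
For generic $z$, a label $b\ne a$ with $w_b=w_a$ occurs only if $\tau_{\rm F}$ is skew, and then $Q_{ab}=0$.

### B. Classes D, CI, DIII, AIII, BDI and CII

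The labels of each variable are divided equally between $\pm z_s$. Inserting (10) into $(Q^2)_{aa}=1$ gives $LF=F$ with
$$\kappa=\frac d{2m},\qquad m\nu=\sum_{b:\,w_b=-w_a}c_b .$$
For the first seven rows of the table the last sum is $2,\ 0,\ 2+1,\ 0,\ 1,\ 1+0,\ 2$.

The $N$ distinct positive eigenvalues of these ensembles have the standard density [17,18]
$$\prod_{k<l}|\lambda_k^2-\lambda_l^2|^{\mathsf b}\prod_k\lambda_k^{\mathsf a}\,e^{-{\rm const}\cdot\lambda_k^2},$$
where, in the same order,
$$(\mathsf b,\mathsf a)=(2,2),\ (2,0),\ (1,1),\ (4,1),\ (2,1),\ (1,0),\ (4,3).$$
In each case $\mathsf b=2/\kappa$ and $\mathsf a+1=(\nu+1)/\kappa$. With a suitable unit of energy this is exactly (7), and Secs. III C–E apply unchanged.

### C. Classes A, AI and AII

Choose the unit of energy so that the $N$ distinct eigenvalues have the density [18]
$$\mu_N\propto\prod_{k<l}|\lambda_k-\lambda_l|^{2/\kappa}\prod_ke^{-\lambda_k^2/(2\kappa N)} .$$
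With $x=i\alpha$ and $y=i\beta$, the symmetry $\lambda\to-\lambda$ gives $Z_N=\mathbb E\Psi$, where now $\Psi=\prod_{k,s}(z_s+i\lambda_k)^{e_s}$. Each ${\rm Re}\,x_i$ has a prescribed sign. Put
$$L_j=\partial_{y_j}^2+\kappa\sum_{z_s\ne y_j}\frac{e_s\partial_{y_j}-\partial_{z_s}}{y_j-z_s},\qquad T=\sum_s\partial_{z_s}.$$
In this subsection a holomorphic $f$ is *admissible* if it is symmetric in $y$, satisfies $L_jf=f$ and $Tf=0$, and obeys condition 3 with $|x_i|$ in place of $x_i$. The point $z^0$ has $x_i=\pm1$, with $m_i$ of the $y_j$ placed at each $x_i$.

The superintegral is admissible. Indeed, (10) gives $L_jF=F$ with $\kappa=d/m$, and ${\rm STr}\,Q=0$ gives $TF=0$.

*Lemma 4.1:* The $Z_N$ are locally bounded, uniformly in $N$, and their subsequential limits are admissible.

*Proof:* For ${\rm Re}\,\xi=\eta>0$ put $R_k=(\xi+i\lambda_k)^{-1}$, $S=\sum_kR_k$ and
$$\Xi=S^2-1+\xi S/N+(\kappa-1)\sum_kR_k^2 .$$
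Write $\partial_k=\partial/\partial\lambda_k$. Integrating $\sum_k\partial_k(R_kA\mu_N)$ gives
$$\mathbb E[\Xi A]=-i\kappa\,\mathbb E\sum_kR_k\partial_kA. \tag{11}$$
The choice $A=\Psi$, $\xi=y_j$ yields $(L_j+N^{-1}y_j\partial_{y_j})Z_N=Z_N$.

*Bounds.* Let $\xi$ and all $z_s$ lie either in a fixed compact convex subset of the right half-plane or in an interval $[\rho,\rho+1]$ with $\rho\ge1$. Let $N\ge|\xi|$ and $\Theta=|\Psi|^2$. With constants independent of $N$ and $\rho$,
$$|R_k|\le\frac1\eta,\quad\sum_k|R_k|^2\le\frac{|S|}\eta,\quad|\partial_k\Theta|\le C|R_k|\Theta,\quad|\partial_k\Xi|\le C(1+|S|)|R_k|^2 .$$
Taking $A=\bar\Xi\Theta$ in (11) gives
$$\mathbb E_\Theta|\Xi|^2\le C\,\mathbb E_\Theta\big[\,|\Xi||S|/\eta+(1+|S|)^2/\eta^2\,\big].$$
The definition of $\Xi$ also gives $|S|^2\le2|\Xi|+C$. By Cauchy–Schwarz these two inequalities imply
$$\mathbb E_\Theta|\Xi|^2\le C/\eta^2,\qquad\mathbb E_\Theta|S|^4\le C. \tag{12}$$
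Taking $\xi=z_s$, we see that $\ln\mathbb E\Theta$ has bounded gradient in $z_s$. Since $\Theta=1$ when all $z_s$ coincide, $\mathbb E|\Psi|^2\le C$.

Now $|\Psi|$ is unchanged when a variable is reflected in the imaginary axis. It grows when a $y_j$ moves away from that axis or an $x_i$ moves toward it. So $\mathbb E|\Psi|^2$ is locally bounded everywhere, and the limits satisfy condition 3.

*Translation invariance.* This is known to follow from the loop equations [12]. We give a direct argument of Mermin–Wagner type [19]. For real $\xi=\eta\ge1$ put $Y_\eta=\eta\,\Xi$, and use (12) with $\Theta=1$. For $\eta\le\eta'\le N$, identity (11) and Cauchy–Schwarz give
$$|\mathbb E\,Y_\eta\bar Y_{\eta'}|\le C\eta\eta'\,\mathbb E\,(1+|S'|)\sum_k|R_k||R_k'|^2\le C\sqrt{\eta/\eta'}, \tag{13}$$
where primes refer to $\eta'$.

Fix $z$ with no coordinate on the imaginary axis. Then $\sum_k\partial_k\Psi=iT\Psi$. Since the total charge is zero, also $|\partial_k\Psi|\le C|\Psi|/(1+\lambda_k^2)$. From (11) and $|\eta R_k-1|=|\lambda_kR_k|$ we get
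$$\big|\mathbb E[Y_\eta\Psi]-\kappa TZ_N\big|\le C\,\mathbb E\,|\Psi|\Big(\sum_k|R_k|^2\sum_k\frac1{1+\lambda_k^2}\Big)^{1/2}\le\frac C{\sqrt\eta}.$$
Average over $\eta=2^l$ with $M<l\le2M$. By (13), the average of the $Y_\eta$ has mean square $O(1/M)$. Hence $|TZ_N|\le CM^{-1/2}$ for $N\ge4^M$, and every limit satisfies $TZ=0$. ∎

*Lemma 4.2:* Lemma 3.3 holds for the present notion of admissibility.

*Proof:* The first step of that proof shows, by induction, that $f=0$ whenever $y_j=x_i$. Since $Tf=0$, the function $f$ extends to all real translates of its domain, and we work modulo translations. Let $-q_\pm$ be the total charge of the $x_i$ in the right and left half-planes.

Suppose both are nonzero, and single out one variable $x_\pm$ of each kind. Let $\Omega$ be given by
$$x_-\le y_2\le y_1\le x_+,\qquad\ell=x_+-x_-\ge\rho_0,$$
together with the following conditions. The right-hand $x_i$ and $q_+-1$ further $y_j$ satisfy $x_+\le x_i\le y_j\le x_++1$. The remaining variables satisfy the mirror-image inequalities at $x_-$. Centering the configuration shows that $|f|\le C\ell^p$.

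Put $r=x_+-y_1$ and $r'=y_2-x_-$. For $M>p$ let
$$\phi=\ell^M\big(1+\sqrt r+\sqrt{r'}\big).$$
Let $B$ be the first-order part of $L_1+L_2$. It moves the variables other than $y_1,y_2$ with velocity $\kappa/(z-y_1)+\kappa/(z-y_2)$, and this flow stays in $\Omega$. Pairing charges on the right as before, and keeping only the negative charges on the left, we find
$$By_1\ge\kappa\Big(\frac1r+\frac2{y_1-y_2}-\frac q{\ell-r}\Big).$$
Together with its mirror image this gives
$$Br\le\frac{\kappa q}{\ell-r},\qquad Br'\le\frac{\kappa q}{\ell-r'},\qquad B\ell\le2\kappa\Big(\frac1r+\frac1{r'}\Big).$$
Moreover
$$\frac1{(\ell-r)\sqrt r}=\frac{\sqrt r}\ell\Big(\frac1r+\frac1{\ell-r}\Big)\le\frac1{\sqrt\ell}\Big(\frac1r+\frac1{r'}\Big),$$
and likewise with $r$ and $r'$ exchanged. Thus $B\phi\le C\ell^{M-1/2}(1/r+1/r')$. By (9), $(L_1+L_2)\phi\le2\phi$ for large $\rho_0$.

A positive maximum of $\chi=h-\varepsilon\phi$ cannot lie on $r=0$ or $r'=0$. Nor can it lie on $y_1=y_2$, where symmetry gives $(\partial_{y_1}-\partial_{y_2})\chi>0$. Elsewhere it would satisfy $0\ge(L_1+L_2)\chi\ge2\chi>0$. So $f=0$.

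If $q_-=0$, use $L_1$ on the region $y_1\le x_+\le x_i\le y_j\le x_++1$ $(j\ge2)$, with $\phi=e^r$. Translating to $y_1=1$ shows that $|f|\le C(1+r)^p$. Since $Br\le0$, we have $L_1\phi\le\phi$, and the same contradiction results. The case $q_+=0$ is the mirror image. ∎

The argument of Sec. III E now applies to all ten classes.

**Theorem 4.3:** In each class of Table 1, measure energies in the unit fixed above. With a suitable normalization of the invariant Berezin measure, the averaged product of $n$ ratios of spectral determinants converges locally uniformly to
$$\int_{M_{\rm B}\times M_{\rm F}}Dg_H\,\exp\Big(-\frac id\,{\rm STr}\,\omega\,{\rm Ad}(g)\Sigma\Big).$$
In classes $D$ and $D$III the integral extends over both orbits.

## V. Summary

The large-$N$ generating function and the superintegral agree because the loop equation of the ensemble is the constraint $Q^2=1$ of the superspace. For class $C$ the proof consists of two integrations by parts, elementary bounds on the two sides, and one maximum principle.

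The other six classes with a reflection-symmetric spectrum differ only in the parameters $\kappa$, $\nu$ and $m$. The three Wigner–Dyson classes need one further equation, translation invariance. It corresponds to ${\rm STr}\,Q=0$ and takes over the role that the selection of the dominant saddle-point manifold plays in [1].
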